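\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\kcal}{\mathcal K}
\newcommand{\lcal}{\mathcal L}
\newcommand{\pcal}{\mathcal P}
\newcommand{\tcal}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Complemented embeddings of the spaces $A(D)$]
{Complemented embeddings of spaces of holomorphic functions on strictly
pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $D$ and $\Om$ be bounded strictly pseudoconvex domains with $C^{2,\al}$
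boundaries. We prove that $A(D)$ is isomorphic to a complemented subspace of
$A(\Om)$ whenever $\dim D<\dim\Om$. In particular, the ball algebra
$A(B_{n+1})$ contains a complemented copy of $A(D)$ for every such
$D\subset\C^n$. When the dimensions are equal, we prove that $C([0,1],A(D))$
and $C([0,1],A(\Om))$ are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $D\subset\C^n$, let $A(D)$ be the Banach space of
continuous functions on $\overline D$ that are holomorphic in $D$. In
\cite{He1}, Henkin proved that the spaces $A(D)$ of the ball and of the bidisc
are not isomorphic, which began the study of how much of a domain is visible in
this Banach space; see \cite{Pe}. It is an open problem whether the shape of a
strictly pseudoconvex domain is visible at all, that is, whether $A(D)$ is
always isomorphic to the algebra $A(B_n)$ of the unit ball. As far as we know,
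it has also been open whether $A(D)$ is isomorphic to a complemented subspace of
a ball algebra of any dimension. The difficulty is that the boundaries of two
such domains are in general not CR equivalent, even locally, so there is no
holomorphic change of variables with which to compare the spaces.

We settle the second problem, using only one extra dimension. In what follows,
$D\subset\C^n$ and $\Om\subset\C^m$, with $m,n\ge2$, are bounded strictly
pseudoconvex domains whose boundaries are of class $C^{2,\al}$ for some
$\al\in(0,1]$.

\begin{theo}\label{main}
If $n<m$, then $A(D)$ is isomorphic to a complemented subspace of $A(\Om)$.
\end{theo}

Taking $\Om$ to be a ball, we obtain one space that serves for all domains of a
given dimension:

\begin{cor}\label{ball}
For every bounded strictly pseudoconvex domain $D\subset\C^n$ with $C^{2,\al}$
boundary, $A(D)$ is isomorphic to a complemented subspace of $A(B_{n+1})$.
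\end{cor}

The closest earlier results come from holomorphic embeddings. For smoothly
bounded $D$, the embedding theorem of Forn\ae ss \cite{Fo} and the extension
theorem of Henkin \cite{He2} realize $A(D)$ as a complemented subspace of the
algebra of a strictly convex domain of high dimension, which depends on $D$.
L\o w \cite{Lo} and Forstneri\v c \cite{Fr} embedded $D$ properly in a ball of
high dimension. But Forstneri\v c also showed that for some real-analytic $D$ no
proper holomorphic map into any ball is smooth up to the boundary, so that the
extension theorem cannot be applied. For Hardy spaces the classification is
known: $H^1$ of a ball \cite{Wl}, and of any smoothly bounded strictly
pseudoconvex domain \cite{Ar}, is isomorphic to $H^1$ of the disc. The sup norm
behaves differently, since $A(B_n)$ is not isomorphic to the disc algebra for
$n\ge2$ \cite{MP}, and the polydisc algebras are mutually non-isomorphic
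\cite{Bo}.

Our second result answers the first problem up to a factor $C[0,1]$. We write
$C(K,E)$ for the space of continuous maps from a compact space $K$ to a Banach
space $E$.

\begin{theo}\label{stable}
If $n=m$, then $A(D)$ is isomorphic to a complemented subspace of
$C([0,1],A(\Om))$. Moreover, for every uncountable compact metric space $K$,
$$C(K,A(D))\ \cong\ C(K,A(\Om))\ \cong\ C([0,1],A(B_n))\,.$$
\end{theo}

We do not prove that $A(D)\cong A(\Om)$ when $n=m$; that problem remains open.

Our method replaces a single change of variables by a tree of local ones. We cut
$\partial D$ into cells at a rapidly decreasing sequence of scales, and give
each cell a holomorphic chart into $\Om$ that is very close to the chart of its
parent. The compositions with these charts are glued in a telescoping sum, which
is holomorphic up to a compact error. The gluing loses information near the
walls of the cells, so we place the walls at random and average. The different
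outcomes are stored side by side in the extra dimension of $\Om$, or in the
parameter space $K$. Correcting a map off a small set at each scale is in the
spirit of Alberti's Lusin theorem for gradients \cite{Al}. The random partitions
are a variant of those in \cite{CKR,LN}, and averaging over a Cantor set to
produce a left inverse goes back to Milutin \cite{Mi}.

\section{Background}\label{background}

This section collects the local geometry of the boundary and the
$\dbar$-estimate that we need. We state them for $D$ and use them, with the same
notation, for $\Om$. Let $\rho$ be a $C^{2,\al}$ defining function and put
$\de=-\rho$. Unless we say otherwise, constants depend only on the domains and
on any constant $C_0$ appearing in the hypotheses.

\subsection{Normal coordinates}
For $X=(z,w)$ and $a=(a',a'')$ in $\C^{n-1}\times\C$, put
$$\|X\|=(|z|^4+|w|^2)^{1/4}\,,\qquad \varrho(X)=|z|^2-\Im w\,,$$
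$$\sigma_aX=\big(z-a',\ w-a''-2i\langle z-a',a'\rangle\big)\,.$$
The gauge $\|\cdot\|$ is subadditive. For real $\tau$ we abbreviate
$(z,w+i\tau)$ to $X+i\tau$. The symbol $O_r$ stands for a vector $(z,w)$ with
$$|z|\le Cr^{1+\al}\,,\qquad |w|\le Cr^{2+\al}\,.$$
Its gauge is $O(r^{1+\al/2})$.

The following coordinates are a version of those of \cite{FS}. For
$p\in\partial D$, let
$$L_p(x)=\sum\rho_j(p)(x-p)_j+\tfrac12\sum\rho_{jk}(p)(x-p)_j(x-p)_k$$
be the Levi polynomial, and let
$\lcal_p(\xi,\xi')=\sum\rho_{j\bar k}(p)\xi_j\overline{\xi'_k}$ be the Levi form.
Choose a linear map $A_p:\C^n\to\C^{n-1}$ with $|A_p\xi|^2=\lcal_p(\xi,\xi)$ on
$\ker\partial\rho(p)$. By the Gram--Schmidt process, $\partial D$ is covered by
finitely many open patches on each of which $A_p$ can be chosen of class $C^\al$
in $p$. Put
$$N_p\,x=\big(A_p(x-p),\,-2iL_p(x)\big)\,,\qquad d(p,x)=\|N_p\,x\|\,.$$
The map $N_p$ is biholomorphic on a ball of fixed radius about $p$, and we use
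it only there. We have
$$d(p,x)\asymp|x-p|+|\partial\rho(p)(x-p)|^{1/2}\,.$$
Thus $d$ is the usual non-isotropic quasi-distance. It is symmetric and
satisfies the triangle inequality up to constants, and its balls of radius $r$
in $\partial D$ have measure $\asymp r^{2n}$; see \cite{St}. By greedy selection,
every subset $E$ of a patch therefore has an \emph{$r$-net}. By this we mean a
finite set $P\subset E$ such that each $x\in E$ satisfies $d(q,x)\le r$ for some
$q\in P$, while each $x\in\C^n$ satisfies $d(q,x)\le5r$ for at most $M$ points
$q\in P$. The integer $M$ depends only on $D$.

\begin{lem}\label{coords}
Let $r$ be small, let $p,q$ lie in the same patch, and suppose that
$d(p,q)\le C_0r$ and $d(p,x)\le C_0r$. Then, with $a=N_p\,q$,
\begin{align}
\rho(x)&=\varrho(N_p\,x)+O(r^{2+\al})\,,\label{model}\\
N_q\,x&=\sigma_aN_p\,x+O_r\,.\label{change}
\end{align}
\end{lem}

\begin{proof}
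If $\xi$ is the difference of two of the points $p,q,x$, then $|\xi|=O(r)$ and
$\partial\rho(p)\xi=O(r^2)$. Hence
$\lcal_p(\xi,\xi')=\langle A_p\xi,A_p\xi'\rangle+O(r^3)$ for any two such
differences. Taylor's formula
$$\rho(x)=2\Re L_p(x)+\lcal_p(x-p,x-p)+O(r^{2+\al})$$
now gives \eqref{model}. The first component of \eqref{change} follows from
$A_q=A_p+O(r^\al)$. For the second, we expand the derivatives $\rho_j(q)$ about
$p$ and use $\rho_{jk}(q)=\rho_{jk}(p)+O(r^\al)$. This gives
$$L_q(x)=L_p(x)-L_p(q)+\lcal_p(x-q,q-p)+O(r^{2+\al})\,.\qedhere$$
\end{proof}

\begin{lem}\label{schwarz}
Let $r$ be small and $h=r^{2+\al/2}$. Suppose that $x_0,x_1\in D$ satisfy
$d(p,x_0),\,d(p,x_1)\le C_0r$ and
$$N_p\,x_0=N_p\,x_1+i\tau+O_r\,,\qquad|\tau|\le h\,.$$
Then for all $f\in A(D)$,
$$|f(x_0)-f(x_1)|\le C\|f\|_\infty\min\big\{1,(h/\de(x_1))^{1/2}\big\}\,.$$
\end{lem}

\begin{proof}
Write $\de=\de(x_1)$ and $N_p\,x_1=(z,w)$. We may assume that $\de$ exceeds a
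large multiple of $h$. By \eqref{model}, $\de=O(r^2)$. For $|\xi|<\sqrt\de/2$ and
$|\eta|<\de/4$, the point
$$X(\xi,\eta)=(z+\xi,\ w+2i\langle\xi,z\rangle+\eta)$$
has gauge $O(r)$, and $\varrho(X)=\varrho(z,w)+|\xi|^2-\Im\eta$. Hence
$N_p^{-1}X\in D$, by \eqref{model}. The point $x_0$ corresponds to
$\xi=O(r^{1+\al})=O(\sqrt h)$ and $\eta=O(h)$. Now apply the Schwarz lemma to
$f\circ N_p^{-1}\circ X$.
\end{proof}

\subsection{Correcting almost holomorphic functions}
For a $(0,1)$-form $\beta$ on $\overline D$, put
$$|\beta|_*=\de\,|\beta|+\de^{1/2}|\beta\wedge\dbar\rho|\,.$$
Up to constants, this does not depend on the defining function. Suppose that
$g(z,w)$ is smooth and supported where $\|(z,w)\|\le C_0r$, with
$|\nabla_zg|\le K/r$ and $|\nabla_wg|\le K/r^2$. On the support of $g\circ N_p$
in $\overline D$ we have $dL_p=\partial\rho+O(r)$ and $\de=O(r^2)$. Therefore
\begin{equation}\label{cutoff}
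|\dbar(g\circ N_p)|_*\le CK\de^{1/2}/r\quad\mbox{on }\overline D\,.
\end{equation}

Fix $\ga=\al/48$. Let $\tcal(D)$ be the closure in $C(\overline D)$ of the set
of $G\in C^1(\overline D)$ with $|\dbar G|_*\le\de^\ga$. It is a closed, convex,
balanced set.

\begin{lem}\label{dbar}
There are a linear map $\pcal_D$ from $C(\overline D)$ to the holomorphic
functions on $D$, and a compact set $\kcal\subset C(\overline D)$, such that
$G-\pcal_DG\in\kcal$ for all $G\in\tcal(D)$. In particular, $\pcal_DG\in A(D)$
for such $G$.
\end{lem}

\begin{proof}
In this proof $z$ and $\zeta$ denote points of $\overline D$. By \cite{Fo}, a
neighborhood of $\overline D$ has a holomorphic embedding under which a strictly
convex $C^2$ function pulls back to a defining function $\rho$ of $D$. Hefer's
decomposition of the embedding then gives a form $H=\sum H_j(\zeta,z)\,d\zeta_j$,
of class $C^1$ and holomorphic in $z$, with $H(\zeta,\zeta)=\partial\rho(\zeta)$,
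such that $\Psi=\de(\zeta)+\sum H_j\cdot(\zeta_j-z_j)$ satisfies
\begin{equation}\label{support}
2\Re\Psi\ge\de(\zeta)+\de(z)+c\,|\zeta-z|^2\,.
\end{equation}
Put $\de=\de(\zeta)$, $Q=H/\de$ and $b=\partial_\zeta\log|\zeta-z|^2$. The
weighted formula of Berndtsson and Andersson \cite{BA} states that there are
constants $c_k$ such that, for $G\in C^1(\overline D)$ and $z\in D$,
\begin{multline*}
G(z)=c_n\int_DG\,\Big(\frac\de\Psi\Big)^{n+2}(\dbar Q)^n\\
+\sum_{k=0}^{n-1}c_k\int_D\Big(\frac\de\Psi\Big)^{k+2}
\dbar G\wedge b\wedge(\dbar b)^{n-1-k}\wedge(\dbar Q)^k\,.
\end{multline*}
The first term defines $\pcal_DG(z)$. It is holomorphic in $z$, and for fixed
$z$ it is a bounded functional of $G\in C(\overline D)$. So it suffices to show
that the remaining integrals are uniformly bounded and equicontinuous on
$\overline D$ when $|\dbar G|_*\le\de^\ga$.

We have
$$(\dbar Q)^k=\de^{-k}(\dbar H)^k
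+k\,\de^{-k-1}\,\dbar\rho\wedge H\wedge(\dbar H)^{k-1}\,,$$
and $\de\le2|\Psi|$. Hence the $k$-th integrand is at most a constant times
$$|\Psi|^{\ga-1}|\zeta-z|^{1-2n}\quad(k=0)\,,\qquad
|\Psi|^{\ga-k-3/2}|\zeta-z|^{2k+1-2n}\quad(k\ge1)\,.$$
For small $\tau$, the set $\{\zeta:|\Psi|\le\tau\}$ is empty unless $z$ is near
$\partial D$. In that case $t_1=\rho(\zeta)-\rho(z)$ and $t_2=\Im\Psi$ can be
completed by $t'\in\mathbb R^{2n-2}$ to coordinates centered at $z$. By
\eqref{support}, the set lies in $\{|t_1|,|t_2|\le C\tau,\ |t'|\le C\sqrt\tau\}$.
The integral of $|\zeta-z|^{1-2n}$ over this box is $O(\tau)$, and that of
$|\zeta-z|^{2k+1-2n}$ is $O(\tau^{k+3/2})$ for $1\le k\le n-1$. Summing
dyadically, we find that $\{|\Psi|\le\tau\}$ contributes $O(\tau^\ga)$ to each
integral.

The set $\{|\Psi|>\tau,\ |\zeta-z|\le\epsilon\}$ contributes at most
$C_\tau\epsilon$. Finally, each integrand is a sum of products of the bounded
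forms $\de^2\dbar G$ and $\de\,\dbar G\wedge\dbar\rho$ with kernels that are
continuous on $\overline D\times\overline D$ off the diagonal. These three facts
give uniform boundedness and equicontinuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{theproof}

We shall find operators $T:A(D)\to A(\Om)$ and $S:A(\Om)\to A(D)$ such that $ST$
is a Fredholm operator of index zero. The construction has three steps:
\begin{enumerate}
\item build a tree of local charts between $D$ and $\Om$;
\item glue the charts to obtain contractions between $C(\overline D)$ and
$C(\overline\Om)$ that almost preserve holomorphy;
\item show that at each boundary point these contractions invert each other
with probability at least $3/4$.
\end{enumerate}

\subsection{Step 1: a tree of charts}\label{step1}
Write the normal coordinates of $\Om$ as $(z,u,w)$, with $z\in\C^{n-1}$ and
$u\in\C^{m-n}$. For real $s$, define
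$$e_s(z,w)=\big(z,(s,0,\dots,0),w+is^2\big)\,,\qquad
\pi(z,u,w)=(z,w-iu_1^2)\,.$$
Direct computation gives
\begin{equation}\label{retract}
\pi e_s=\mathrm{id}\,,\qquad\varrho\circ e_s=\varrho\,,\qquad
\varrho\circ\pi\le\varrho\,,
\end{equation}
and, for $b=e_sa$ and real $t$,
\begin{equation}\label{commute}
\pi\sigma_b=\sigma_a\pi\,,\qquad\sigma_be_t=e_{t-s}\sigma_a\,.
\end{equation}
All these maps commute with $X\mapsto X+i\tau$. When $s$, $t$ and $\|a\|$ are
$O(r)$, they send points of gauge $O(r)$ to points of gauge $O(r)$, and on such
points they preserve differences of the form $O_r$.

Define the parameters
$$K_j=2^j\cdot16M\,,\qquad r_j=r_{j-1}^{1+\al/8}\,,\qquad h_j=r_j^{2+\al/2}\,,$$
$$s_j(k)=5k\,r_j/K_j\,,\qquad R_j(k)=1+k/K_j\qquad(1\le k\le K_j)\,.$$
The $r_j$ decrease doubly exponentially. So for fixed $A,c>0$, the sum
$\sum_{j\ge1}K_j^Ar_{j-1}^c$ converges, and it tends to $0$ with $r_0$. We take
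$r_0$ so small that finitely many such sums are as small as is needed below.

We now construct a finite family of rooted trees. Each vertex $v$ has a level
$|v|$ and carries points $p_v\in\partial D$ and $p_v'\in\partial\Om$. We
abbreviate $N_{p_v}$ and $N_{p_v'}$ to $N_v$ and $N_v'$.

\smallskip
\emph{Roots.} Choose $O(r_0^{-2n})$ points $p_o\in\partial D$, indexed by the
roots $o$, and smooth functions $0\le\chi_o\le1$ on $\C^n$, supported in
$\{d(p_o,\cdot)\le r_0\}$, with $\sum_o\chi_o=1$ on $\partial D$. Since $m>n$,
there is room to choose points $p_o'\in\partial\Om$ for which the sets
$\{d(p_o',\cdot)\le3r_0\}\subset\C^m$ are disjoint. Let $0\le\chi_o'\le1$ be
smooth, supported in this set, and equal to $1$ where $d(p_o',\cdot)\le2r_0$.
For each root we fix patches of $\partial D$ and $\partial\Om$ containing balls
of a fixed radius about $p_o$ and $p_o'$. We use these patches for all its
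descendants.

\smallskip
\emph{Children.} Suppose that $v^-$ is a vertex of level $j-1$, and put
$r=r_{j-1}$. Choose an $r_j$-net $P(v^-)$ of
$\{q\in\partial D:d(p_{v^-},q)\le2r\}$. The children $v$ of $v^-$ are indexed by
the pairs $(q,k)\in P(v^-)\times\{1,\dots,K_j\}$, in some fixed order. We call
$k$ the \emph{label} of $v$. Put
$$p_v=q\,,\qquad a=N_{v^-}q\,,\qquad b=e_{s_j(k)}\,a\,.$$
By \eqref{model} and \eqref{retract}, $\varrho(b)=O(r^{2+\al})$. By
\eqref{model} for $\Om$ and the intermediate value theorem, there is then a real
$\tau=O(r^{2+\al})$ such that
$$p_v'=(N_{v^-}')^{-1}(b+i\tau)$$
lies on $\partial\Om$. This defines $p_v'$. Applying \eqref{change} in both
domains, we get
\begin{equation}\label{parent}
N_v\,x=\sigma_aN_{v^-}x+O_r\,,\qquad N_v'\,y=\sigma_bN_{v^-}'y+O_r\,,
\end{equation}
whenever $d(p_{v^-},x)$ and $d(p_{v^-}',y)$ are $O(r)$.

The quasi-triangle inequality and the rapid decrease of the $r_j$ show that
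\begin{equation}\label{descend}
d(p_v,p_{\tilde v})+d(p_v',p_{\tilde v}')\le Cr_{|v|}
\quad\mbox{for every descendant $\tilde v$ of $v$.}
\end{equation}
In particular, the construction never leaves the chosen patches.

\subsection{Step 2: gluing the charts}\label{step2}
Let $\De=\prod_{j\ge1}\{1,\dots,K_j\}$, and let $\mu$ be the product of the
uniform probability measures. For a root $o$ and $\om\in\De$, let $V_{o,\om}$ be
the subtree with root $o$ in which we keep, at each level $j$, only the children
with label $\om_j$. Put
$$t_j=t_j(\om)=\sum_{l>j}s_l(\om_l)\ \le\ 6r_{j+1}\,.$$

\smallskip
\emph{Cutoffs.} Fix a smooth function $0\le\vartheta\le1$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$. For a vertex $v$ of level $j\ge1$ with
label $k$, let
\begin{align*}
\theta_v(x)&=\vartheta\Big(K_j\big(\|N_v\,x\|/r_j-R_j(k)\big)\Big)\,,\\
\theta_v'(y)&=\vartheta\Big(K_j\big(\|\pi N_v'\,y\|/r_j-R_j(k)\big)\Big)\;
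\vartheta\big(K_j|u|/r_j-1\big)\,,
\end{align*}
where $u$ is the middle component of $N_v'\,y$. These smooth functions are
supported within distance $O(r_j)$ of $p_v$ and $p_v'$, and they satisfy
\eqref{cutoff} with $K=CK_j$ and $r=r_j$. Starting from $\chi_o$ and $\chi_o'$,
define
\begin{equation}\label{chi}
\chi_v=\chi_{v^-}\,\theta_v\prod_{\tilde v<v}(1-\theta_{\tilde v})\,,\qquad
\chi_v'=\chi_{v^-}'\,\theta_v'\prod_{\tilde v<v}(1-\theta_{\tilde v}')\,.
\end{equation}
The first formula is used on $V_{o,\om}$, and its product is over the earlier
siblings of $v$ in that subtree. The second is used on the whole family of
trees, and its product is over all earlier siblings. In both cases the functions
attached to the children of a vertex add up to at most the function attached to
the vertex.

Any point lies in the supports of at most $M$ siblings $\theta_v$ with a given
label. A point $y\in\supp\chi_{v^-}'$ lies in the supports of at most $MK_j$ of
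the functions $\theta_v'$ attached to the children of $v^-$. Indeed, put
$x=N_{v^-}^{-1}\pi N_{v^-}'y$. By \eqref{parent} and \eqref{commute},
$N_v\,x=\pi N_v'\,y+O_{r_{j-1}}$, so $y\in\supp\theta_v'$ implies
$d(p_v,x)\le5r_j$.

Differentiating \eqref{chi} and summing over the children of $v^-$, we get
$$\sum_v|\dbar\chi_v|_*\le|\dbar\chi_{v^-}|_*
+2\chi_{v^-}\sum_v|\dbar\theta_v|_*\,,$$
and likewise for $\chi'$. By induction on the level,
\begin{equation}\label{gradient}
\sum_{|v|=j}|\dbar\chi_v|_*\le C_1\frac{K_j^2\,\de^{1/2}}{r_j}\ \mbox{ on }\overline D\,,
\qquad
\sum_{|v|=j}|\dbar\chi_v'|_*\le C_1\frac{K_j^2\,\de^{1/2}}{r_j}\ \mbox{ on }\overline\Om\,.
\end{equation}
Here $C_1$ may depend on the cutoffs at the roots, but not on $j$ or $\om$.

\smallskip
\emph{Charts.} For $|v|=j$, define the holomorphic maps
$$y_v(x)=(N_v')^{-1}\big(e_{t_j}N_v\,x+ih_j\big)\,,\qquad
x_v(y)=N_v^{-1}\big(\pi N_v'\,y+ih_j\big)\,.$$
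The first is used for $v\in V_{o,\om}$ and depends on $\om$ through $t_j$; the
second does not depend on $\om$. Let $x\in\overline D\cap\supp\chi_v$ and
$y\in\overline\Om\cap\supp\chi_v'$. Then $y_v(x)$ and $x_v(y)$ lie within
distance $O(r_j)$ of $p_v'$ and $p_v$, respectively. Since $h_j$ is much larger
than $r_j^{2+\al}$, \eqref{model} and \eqref{retract} give
\begin{equation}\label{inside}
\de(y_v(x))\ge\de(x)+h_j/2\,,\qquad\de(x_v(y))\ge\de(y)+h_j/2\,.
\end{equation}
In particular, $y_v(x)\in\Om$ and $x_v(y)\in D$.

For $G\in C(\overline\Om)$ and $g\in C(\overline D)$, we now define
\begin{align}
S_{o,\om}G&=\chi_o\,G\circ y_o+\sum_{j\ge1}\ \sum_{v\in V_{o,\om},\,|v|=j}
\chi_v\,\big(G\circ y_v-G\circ y_{v^-}\big)\,,\label{S}\\
T_0\,g&=\sum_o\chi_o'\,g\circ x_o+\sum_{j\ge1}\ \sum_{|v|=j}
\chi_v'\,\big(g\circ x_v-g\circ x_{v^-}\big)\,.\label{T}
\end{align}
By the $j$-th term of either series we mean the contribution of the vertices of
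level $j$.

\begin{lem}\label{glue}
{\rm(a)} The series converge uniformly, and uniformly in $\om$. We have
$$|S_{o,\om}G|\le\chi_o\|G\|_\infty\,,\qquad\|T_0\,g\|_\infty\le\|g\|_\infty\,,$$
and $S_{o,\om}G\in C(\overline D)$ depends continuously on $(\om,G)$.

{\rm(b)} There are constants $c_j$, independent of $o$ and $\om$, with
$\sum c_j<\infty$ and the following property. If $G\in A(\Om)$, the $j$-th term
of \eqref{S} lies in $c_j\|G\|_\infty\tcal(D)$. If $g\in A(D)$, the $j$-th term
of \eqref{T} lies in $c_j\|g\|_\infty\tcal(\Om)$.
\end{lem}

\begin{proof}
(a) The $J$-th partial sum of \eqref{S} equals
$$\sum_{|v|<J}\Big(\chi_v-\sum_{\tilde v\text{ a child of }v}\chi_{\tilde v}\Big)
G\circ y_v+\sum_{|v|=J}\chi_v\,G\circ y_v\,.$$
The coefficients are nonnegative and add up to $\chi_o$, which gives the bound.
A later partial sum differs from this one by a combination of terms
$G\circ y_{\tilde v}-G\circ y_v$, where $|v|=J$ and $\tilde v$ descends from $v$.
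Its coefficients are nonnegative, with sum at most $1$. By \eqref{descend}, each
of these terms is at most the modulus of continuity of $G$ at $Cr_J$. This
proves uniform convergence. Each partial sum depends continuously on $\om$, and
$\|S_{o,\om}\|\le1$, so the limit is continuous in $(\om,G)$. The same argument
applies to \eqref{T}, since the $\chi_o'$ have disjoint supports.

(b) The terms are smooth up to the boundary, by \eqref{inside}. The assertion
for $j=0$ is clear, because $|\dbar\chi|_*=O(\de^{1/2})$ for any smooth $\chi$.
Let $|v|=j\ge1$ and $r=r_{j-1}$. For $v\in V_{o,\om}$ we have
$t_{j-1}=s_j(\om_j)+t_j$. Hence \eqref{parent} and \eqref{commute} give, on the
supports of $\chi_v$ and $\chi_v'$ respectively,
\begin{align*}
N_v'\,y_{v^-}(x)&=e_{t_j}N_v\,x+ih_{j-1}+O_r\,,\\
N_v\,x_{v^-}(y)&=\pi N_v'\,y+ih_{j-1}+O_r\,.
\end{align*}
Thus Lemma \ref{schwarz} applies to the pair $y_{v^-}(x),y_v(x)$ and to the pair
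$x_{v^-}(y),x_v(y)$. Together with \eqref{inside}, it yields
$$|G\circ y_v-G\circ y_{v^-}|\le C\|G\|_\infty\min\{1,(h_{j-1}/\de)^{1/2}\}
\quad\mbox{on }\overline D\cap\supp\chi_v\,,$$
and the same estimate for $g\circ x_v-g\circ x_{v^-}$.

These differences are holomorphic, so $\dbar$ falls only on the cutoffs. For
functions of norm $1$, \eqref{gradient} shows that $\dbar$ of the $j$-th term
has $*$-norm at most
$$CC_1\frac{K_j^2}{r_j}\min\{\de,h_{j-1}\}^{1/2}
\le CC_1\frac{K_j^2\,h_{j-1}^{1/2-\ga}}{r_j}\,\de^\ga
\le CC_1K_j^2\,r_{j-1}^{\al/16}\,\de^\ga\,.$$
The last step uses $(2+\frac\al2)(\frac12-\ga)-(1+\frac\al8)\ge\frac\al{16}$.
The coefficients of $\de^\ga$ are summable in $j$.
\end{proof}

\subsection{Step 3: the composition}\label{step3}

\begin{lem}\label{invert}
For every root $o$ and every $\zeta\in\partial D$, there is a set of $\om\in\De$
of measure at least $3/4$ on which
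$$(S_{o,\om}T_0\,g)(\zeta)=\chi_o(\zeta)\,g(\zeta)
\quad\mbox{for all }g\in C(\overline D)\,.$$
\end{lem}

\begin{proof}
We may assume that $\chi_o(\zeta)\ne0$, so that $d(p_o,\zeta)\le r_0$. Let
$v_0=o$, and let $v_j$ be the first child of $v_{j-1}$ with label $\om_j$ such
that $d(p_{v_j},\zeta)\le R_j(\om_j)\,r_j$. Such a child exists, since
$d(p_{v_{j-1}},\zeta)\le2r_{j-1}$ and $P(v_{j-1})$ is an $r_j$-net. Call $\om$
\emph{good} if, for all $j\ge1$ and all $q\in P(v_{j-1})$,
\begin{equation}\label{good}
\big|d(q,\zeta)/r_j-R_j(\om_j)\big|\ge2/K_j\,.
\end{equation}
The vertex $v_{j-1}$ depends only on $\om_1,\dots,\om_{j-1}$. Given these, at
most $M$ points $q$ can violate \eqref{good}, and each does so for at most four
values of $\om_j$. Hence the $\om$ that are not good have measure at most
$\sum_{j\ge1}4M/K_j=1/4$.

Fix a good $\om$. By \eqref{good}, $\theta_v(\zeta)\in\{0,1\}$ for the children
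$v$ of $v_{j-1}$ with label $\om_j$, and $v_j$ is the first one with
$\theta_v(\zeta)=1$. Thus $\chi_{v_j}(\zeta)=\chi_o(\zeta)$, and all the other
$\chi_v$ of level $j$ vanish at $\zeta$. Let $\eta=\lim p_{v_j}'\in\partial\Om$,
which exists by \eqref{descend}. The series \eqref{S} telescopes at $\zeta$, and
we get
\begin{equation}\label{Svalue}
(S_{o,\om}G)(\zeta)=\chi_o(\zeta)\lim_jG(y_{v_j}(\zeta))=\chi_o(\zeta)\,G(\eta)\,.
\end{equation}

It remains to show that $(T_0\,g)(\eta)=g(\zeta)$. We first locate $\eta$. Write
$$N_{v_j}'\eta-e_{t_j}N_{v_j}\zeta=(E_j',E_j'')\in\C^{m-1}\times\C\,.$$
By \eqref{descend}, $d(p_{v_j}',\eta)=O(r_j)$, so $E_j'$ and $E_j''$ tend to $0$.
By \eqref{parent} and \eqref{commute}, with $b$ the vector attached to $v_j$,
$$(E_j',E_j'')=\sigma_b\big(N_{v_{j-1}}'\eta\big)
-\sigma_b\big(e_{t_{j-1}}N_{v_{j-1}}\zeta\big)+O_{r_{j-1}}\,.$$
Since $\|b\|=O(r_{j-1})$, it follows that
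$$|E_{j-1}'|\le|E_j'|+Cr_{j-1}^{1+\al}\,,\qquad
|E_{j-1}''|\le|E_j''|+Cr_{j-1}|E_{j-1}'|+Cr_{j-1}^{2+\al}\,.$$
Summing the first inequality and then the second, we obtain
\begin{equation}\label{locate}
N_{v_j}'\eta=e_{t_j}N_{v_j}\zeta+O_{r_j}\qquad(j\ge0)\,.
\end{equation}
For $j=0$ this gives $d(p_o',\eta)\le2r_0$. Hence $\chi_o'(\eta)=1$, and the
cutoffs of the other roots vanish at $\eta$.

Now let $v$ be any child of $v_{j-1}$, with label $k$. By \eqref{locate} at
level $j-1$, together with \eqref{parent} and \eqref{commute},
$$N_v'\eta=e_tN_v\zeta+O_{r_{j-1}}\,,\qquad t=s_j(\om_j)-s_j(k)+t_j\,.$$
Both $r_{j-1}^{1+\al/2}$ and $t_j$ are much smaller than $r_j/K_j$. Therefore
$$\big|\,\|\pi N_v'\eta\|-\|N_v\zeta\|\,\big|\le\frac{r_j}{K_j}\,,\qquad
\Big|\,|u|-\frac{5\,|\om_j-k|\,r_j}{K_j}\,\Big|\le\frac{r_j}{K_j}\,,$$
where $u$ is the middle component of $N_v'\eta$. If $k\ne\om_j$, the second
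factor of $\theta_v'(\eta)$ vanishes. If $k=\om_j$, that factor equals $1$, and
the first factor equals $\theta_v(\zeta)$ by \eqref{good}.

By induction, $\chi_{v_j}'(\eta)=1$, and all the other $\chi_v'$ of level $j$
vanish at $\eta$. So \eqref{T} telescopes at $\eta$ to
$\lim_jg(x_{v_j}(\eta))$. This limit is $g(\zeta)$, because $x_{v_j}(\eta)$ and
$\zeta$ both lie within distance $O(r_j)$ of $p_{v_j}$. The lemma now follows
from \eqref{Svalue}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Define the bounded operator $S_0:C(\overline\Om)\to C(\overline D)$ by
$$S_0\,G=\sum_o\int_\De S_{o,\om}G\,d\mu(\om)\,.$$
Since $\sum_o\chi_o=1$ on $\partial D$, Lemmas \ref{glue}(a) and \ref{invert}
give
\begin{equation}\label{half}
|S_0T_0\,g-g|\le\tfrac12\|g\|_\infty\quad\mbox{on }\partial D\,.
\end{equation}
The sets $\tcal(D)$ and $\tcal(\Om)$ are closed and convex. So by Lemma
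\ref{glue}(b), $S_0$ maps the unit ball of $A(\Om)$ into a multiple of
$\tcal(D)$, and $T_0$ maps the unit ball of $A(D)$ into a multiple of
$\tcal(\Om)$. By Lemma \ref{dbar},
$$S=\pcal_DS_0:A(\Om)\to A(D)\,,\qquad T=\pcal_\Om T_0:A(D)\to A(\Om)$$
are bounded. They differ from the restrictions of $S_0$ and $T_0$ by compact
operators with values in $C(\overline D)$ and $C(\overline\Om)$.

Consequently $ST=S_0T_0+Q$ on $A(D)$, where $Q:A(D)\to C(\overline D)$ is
compact. By \eqref{half} and the maximum principle,
$$\big\|f+\lambda(STf-f)\big\|_\infty\ge\tfrac12\|f\|_\infty-\|Qf\|_\infty
\qquad(f\in A(D),\ 0\le\lambda\le1)\,.$$
Hence each operator $I+\lambda(ST-I)$ has finite-dimensional kernel and closed
range. The index is constant along a continuous path of such operators, so $ST$
is Fredholm of index zero. It therefore becomes invertible after an operator of
finite rank, say $k$, is added. This means that the identity of $A(D)$ factors
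through $A(\Om)\oplus\C^k$.

Finally, $A(\Om)$ contains a copy of $c_0$, spanned by high powers of peak
functions at a sequence of boundary points with disjoint neighborhoods. As
$A(\Om)$ is separable, this copy is complemented, by Sobczyk's theorem
\cite{Wo}. Thus $A(\Om)\oplus\C^k\cong A(\Om)$, and the theorem follows.
\end{proof}

\section{Domains of the same dimension}

When $m=n$, there is no variable $u$ with which to keep the different subtrees
apart. We let the parameter $\om$ do this instead.

\begin{proof}[Proof of Theorem \ref{stable}]
We repeat Sections \ref{step1} and \ref{step2} with the following changes. We
set $s_j(k)=0$, let $e_s$ and $\pi$ be the identity, and omit the second factor
of $\theta_v'$. We drop the requirement that the cutoffs $\chi_o'$ have disjoint
supports. For each $(o,\om)$, we define the functions $\chi_v'$ by \eqref{chi} on
the subtree $V_{o,\om}$ alone, just as we did for the $\chi_v$. In place of $T_0$
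we then have one operator for each pair $(o,\om)$:
$$T_{o,\om}\,g=\chi_o'\,g\circ x_o+\sum_{j\ge1}\ \sum_{v\in V_{o,\om},\,|v|=j}
\chi_v'\,\big(g\circ x_v-g\circ x_{v^-}\big)\,.$$
Lemma \ref{glue} holds for each $T_{o,\om}$, with the same proof and with
constants independent of $(o,\om)$. Lemma \ref{invert} holds with $T_{o,\om}$ in
place of $T_0$. Indeed, its proof used the variable $u$ and the disjointness of
the root supports only to discard vertices outside $V_{o,\om}$, and these no
longer occur.

Let $\De'$ be the space of pairs $(o,\om)$, which is a Cantor set. Define
\begin{align*}
T_0&:C(\overline D)\to C(\De',C(\overline\Om))\,,&
(T_0\,g)(o,\om)&=T_{o,\om}\,g\,,\\
S_0&:C(\De',C(\overline\Om))\to C(\overline D)\,,&
S_0\,G&=\sum_o\int_\De S_{o,\om}\big(G(o,\om)\big)\,d\mu(\om)\,.
\end{align*}
These operators are bounded and satisfy \eqref{half}. As before,
$S=\pcal_DS_0$ maps $C(\De',A(\Om))$ into $A(D)$ and differs from $S_0$ by a
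compact operator.

For $f\in A(D)$, put $(Tf)(o,\om)=\pcal_\Om T_{o,\om}f$. Then $T_0-T$ is the sum
over $j$ of the operators obtained by applying $I-\pcal_\Om$ to the $j$-th term
of $T_{o,\om}f$. That term depends only on $(o,\om_1,\dots,\om_j)$, which takes
finitely many values. So by Lemmas \ref{dbar} and \ref{glue}(b), the $j$-th
operator is compact from $A(D)$ to $C(\De',C(\overline\Om))$, with norm $O(c_j)$.
Hence $T_0-T$ is compact, and $T$ maps $A(D)$ boundedly into $C(\De',A(\Om))$.

The argument that completed the proof of Theorem \ref{main} now shows that $ST$
is Fredholm of index zero. The space $C(\De',A(\Om))$ is separable and contains
$c_0$, so it follows as before that $A(D)$ is isomorphic to a complemented
subspace of it.

By Milutin's theorem \cite{Mi}, $C(K)\cong C(\De)$ for every uncountable compact
metric space $K$. Taking injective tensor products, we get
$C(K,E)\cong C(\De,E)$ for every Banach space $E$. This proves the first
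assertion of the theorem. It also follows that $X=C(\De,A(D))$ is isomorphic to a
complemented subspace of
$$C(\De\times\De,A(\Om))\ \cong\ C(\De,A(\Om))=Y\,.$$
Interchanging $D$ and $\Om$, we see that $Y$ is isomorphic to a complemented
subspace of $X$. Since $X\cong X\oplus X$ and $Y\cong Y\oplus Y$, Pe\l czy\'nski's
decomposition method \cite{Wo} gives $X\cong Y$. The case $\Om=B_n$ gives the
last isomorphism in the theorem.
\end{proof}

The averaging over $\om$ is essential to our argument, since a single subtree
need not reproduce $f$ near the walls of its cells. It remains an open question
whether the parameter can be eliminated when $m=n$. For example, we do not know
whether $A(D)$ is isomorphic to a complemented subspace of $A(B_2)$ for every
real ellipsoid $D\subset\C^2$.

\end{document}
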